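\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{pmp}{Theorem (Maximum Principle)}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OCP}{(\textbf{OCP})}
\newcommand{\LOCP}{(\textbf{LOCP})}

\title{\bf Convergence of GuSTO: A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sequential convex programming (SCP) attacks a nonlinear optimal control problem through a sequence of linearized ones. The main theorem of Bonalli, Cauligi, Bylard and Pavone on their SCP scheme GuSTO asserts that a subsequence of the iterates, together with their multipliers, converges to a Pontryagin extremal. We show that this is false as printed: the scheme can alternate forever between two trajectories that violate the dynamics. The original proof tacitly assumes that consecutive iterates have the same limit. With this made a hypothesis, we prove every conclusion of the theorem, for fixed or free final time and for normal or abnormal multipliers. The proof takes about a page. It passes to the limit in the maximum principle for the subproblems, and needs no analysis of needle variations, Pontryagin cones or Lebesgue points.
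\end{abstract}

\section{Introduction}

Many trajectory optimizers linearize the dynamics and the cost along the current trajectory, solve the resulting problem, and repeat. A convergence theorem for such a method should provide three things:
\begin{enumerate}
\item \emph{Feasibility:} a limit of the iterates obeys the nonlinear dynamics, although each iterate obeys only linearized dynamics.
\item \emph{Stationarity:} this limit satisfies the Pontryagin Maximum Principle (PMP).
\item \emph{Convergence of multipliers:} the adjoint vectors converge as well, so that they can initialize a shooting method.
\end{enumerate}
Theorem III.1 of \cite{gusto} claims all three along a subsequence, for any initial guess and any bounded sequence of trust-region radii and penalty weights. In that generality already the first claim fails, so the printed statement cannot be proved. This note corrects it and gives a short proof of the corrected statement.

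\emph{Related work:} The argument in \cite{gusto} selects a convergent sequence of Lebesgue points of the controls, deduces that the Pontryagin cones converge, and then takes the limit of the separating covectors. This technique also appears in \cite{delays} for problems with delays. The GuSTO guarantee is adapted to manifolds in \cite{manifolds} and surveyed in \cite{tutorial}. The closest later result is that of Bonalli, Lew and Pavone \cite{blp}, with a stochastic counterpart in \cite{stoch}. It concerns a modified scheme with fixed final time and hard trust regions whose radii tend to zero, which forces consecutive states together. Its proof again rests on the convergence of Pontryagin variations (Table~\ref{tab}). Our counterexample does not apply to that scheme. Different errors, in the analysis of the related method SCvx, are treated in \cite{luo}.

The device we use, normalizing multipliers and taking limits in the optimality conditions, is standard in nonsmooth optimal control \cite{vinter}. Bourdin and Tr\'elat \cite{bt} apply it to the costates of sampled-data problems, and Scagliotti \cite{scag} to ensembles of control-affine systems. Our added hypothesis is a form of the asymptotic regularity of Browder and Petryshyn \cite{bp}. We claim neither idea as new.

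\begin{table}[h]
\centering\small
\begin{tabular}{|c||c|c|c|c|}
\hline
 & Trust region & Final time & Hypothesis on steps & Method\\
\hline\hline
\cite{gusto} & penalized & fixed or free & none stated & limits of Pontryagin cones\\
\hline
\cite{blp} & hard & fixed & radii tend to $0$ & limits of Pontryagin variations\\
\hline
This note & penalized & fixed or free & $\liminf\delta_k=0$, see \eqref{step} & limit in the PMP itself\\
\hline
\end{tabular}
\caption{Convergence arguments for continuous-time SCP.}\label{tab}
\end{table}

\emph{Statement of Contributions:} First, we prove the conclusions of \cite[Theorem III.1]{gusto} whenever the distance between consecutive iterates tends to zero along a subsequence (Theorem~\ref{main}). Apart from the PMP for the subproblems, whose multipliers occur in the statement, the proof uses only Gr\"onwall's inequality, compactness and one concavity inequality. Second, we show that a similar conclusion holds when only the states and final times are known to settle (Corollary~\ref{cor}). Third, we give an example which shows that the added hypothesis cannot be omitted, even when the iterates are produced by the GuSTO algorithm itself (Proposition~\ref{counter}).

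\section{Problem Formulation and the SCP Iteration}

\subsection{The Optimal Control Problem}

Fix $U\subseteq\R^m$, $M_f\subseteq\R^n$, a point $\bar x_0\notin M_f$ and a positive-definite matrix $R$. For $x\in\R^n$ and $u\in\R^m$ put
\[
f(x,u)=f_0(x)+\sum_{i=1}^m u^if_i(x),\qquad
L_\omega(x,u)=u^\top Ru+u\cdot\ell(x)+g_1(x)+\omega g_2(x).
\]
The weight $\omega$ multiplies the penalty $g_2$ for state constraints. Problem \OCP$_\omega$ is to minimize $\int_0^TL_\omega(x,u)\dd t$ subject to $\dot x=f(x,u)$ and
\begin{equation}\label{constraints}
x(0)=\bar x_0,\qquad x(T)\in M_f,\qquad u(t)\in U\ \text{ a.e.}
\end{equation}
The final time $T$ is either fixed or free.

\subsection{The Linearized Subproblems}

Take an initial guess $(x_0,u_0)$, radii $\Delta_k\in[0,\Delta_0]$ and weights $\omega_k\in[\omega_0,\omega_{\max}]$. For $k\ge1$, problem \LOCP$_k$ has the constraints \eqref{constraints}, with dynamics and running cost
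\begin{align*}
F_k(t,x,u)&=f(x_{k-1},u)+\partial_xf(x_{k-1},u_{k-1})\,(x-x_{k-1}),\\
\Lambda_k(t,x,u)&=L_{\omega_k}(x_{k-1},u)+\nabla_xL_{\omega_k}(x_{k-1},u)\cdot(x-x_{k-1})+h_k\big(\|x-x_{k-1}\|^2-\Delta_k\big).
\end{align*}
Here $x_{k-1}$ and $u_{k-1}$ are evaluated at $t$. The next iterate $(T_k,x_k,u_k)$ is any solution of \LOCP$_k$. As in the appendix of \cite{gusto}, functions on $[0,T_k]$ are continued as constants after $T_k$. These are the subproblems of \cite{gusto}, except that we shift the index of $\Delta_k,\omega_k,h_k$ by one. The assumptions made there are:
\begin{itemize}
\item[$(A_1)$] $U$ is convex and compact, and $M_f$ is a compact submanifold, possibly with boundary.
\item[$(A_2)$] $f_0,\dots,f_m,\ell,g_1,g_2$ are $C^1$ and compactly supported.
\item[$(A_3)$] Each \LOCP$_k$ is feasible. If $T$ is free, all feasible final times are at most a constant $b$ independent of $k$. (If $T$ is fixed, we set $b=T$.)
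\item[$(A_4)$] The optimal controls of each \LOCP$_k$ are continuous.
\end{itemize}
In \cite{gusto}, $h_k$ is only described as a smooth approximation of $\omega_k\max\{0,s\}$. We make this precise by requiring throughout that
\begin{equation}\label{h}
\sup_k\|h_k'\|_\infty<\infty\qquad\text{and, if $T$ is free,}\qquad h_k(-\Delta_k)\to0 .
\end{equation}
The usual smoothings have $0\le h_k'\le\omega_k$. The second condition holds if $h_k$ vanishes on $(-\infty,0]$, or if the uniform error of the approximation tends to zero.

\subsection{Extremals}

For $\xi\in M_f$, let $N(\xi)$ be the cone of vectors that have nonpositive inner product with all one-sided tangent vectors to $M_f$ at $\xi$. Away from the boundary, $N(\xi)=(T_\xi M_f)^\perp$. The graph of $N$ is closed. Indeed, if a chart $\varphi$ flattens $M_f$ to a subspace or half-subspace $K$, then $N(\xi)=D\varphi(\xi)^\top N_K(\varphi(\xi))$, where $N_K$ is the normal cone of the closed convex set $K$.

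Consider a problem with constraints \eqref{constraints}, dynamics $F$, running cost $\Lambda$ and Hamiltonian $H(t,x,p,p^0,u)=p\cdot F+p^0\Lambda$. An absolutely continuous $p:[0,T]\to\R^n$ and a number $p^0$ are \emph{multipliers} for a feasible triple $(T,x,u)$ if
\begin{itemize}
\item[(E1)] $p^0\le0$, $(p(T),p^0)\ne0$ and $-p(T)\in N(x(T))$;
\item[(E2)] $\dot p(t)=-\nabla_xH(t,x(t),p(t),p^0,u(t))$ a.e.;
\item[(E3)] $H(t,x(t),p(t),p^0,u(t))=\max_{v\in U}H(t,x(t),p(t),p^0,v)$ a.e.;
\item[(E4)] $\max_{v\in U}H(T,x(T),p(T),p^0,v)=0$, when $T$ is free.
\end{itemize}
A feasible triple together with multipliers is an \emph{extremal}. By the PMP, recalled in the Appendix, every iterate with $k\ge2$ has multipliers for \LOCP$_k$.

\section{GuSTO: Corrected Theorem and Consequences}

\subsection{The Missing Hypothesis}

Problem \LOCP$_k$ is built from the iterate of index $k-1$. Convergence of $(x_k,u_k)$ along a subsequence says nothing about the limit of these predecessors. The proof in \cite{gusto} gives both the same limit, once when it establishes feasibility and again in its lemma on Lebesgue points. To state this assumption, we measure the $k$th step by
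\begin{equation}\label{step}
e_k=\max_{t\le T_k}\|x_k(t)-x_{k-1}(t)\|,\qquad
\delta_k=e_k+\max_{t\le T_k}\Big\|\int_0^t(u_k-u_{k-1})\dd s\Big\| .
\end{equation}
Thus $\delta_k\to0$ means that consecutive states approach each other uniformly and consecutive controls do so weakly.

\subsection{Convergence Guarantees}

\begin{theorem}\label{main}
Assume $(A_1)$--$(A_4)$ and \eqref{h}. Let $(T_k,x_k,u_k)$ be any sequence of iterates, and let $(p_k,p_k^0)$ be any multipliers for them, scaled so that $\|(p_k(T_k),p_k^0)\|=1$.
\begin{enumerate}
\item[(a)] Every subsequence has a further subsequence along which
\begin{itemize}
\item $T_k\to\tilde T\in(0,b]$, $\omega_k\to\tilde\omega$ and $p_k^0\to\tilde p^0$;
\item $x_k\to\tilde x$ and $p_k\to\tilde p$ uniformly on $[0,b]$;
\item $u_k\to\tilde u\in L^\infty([0,b],U)$ weakly in $L^2$.
\end{itemize}
Moreover $(\tilde p(\tilde T),\tilde p^0)\neq0$, and $\tilde T=T$ if the final time is fixed.
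\item[(b)] If $\delta_k\to0$ along such a subsequence, then $(\tilde T,\tilde x,\tilde u)$ is feasible for \OCP$_{\tilde\omega}$ and forms an extremal of this problem with $(\tilde p,\tilde p^0)$.
\end{enumerate}
In particular, all the conclusions of \cite[Theorem III.1]{gusto} hold if $\liminf_k\delta_k=0$.
\end{theorem}

The proof is in the Appendix. The limit problem carries the limiting weight $\tilde\omega$, which is left implicit in \cite{gusto}; for constant weights it is the original problem. Assumption $(A_4)$ is needed only to obtain (E4) for the subproblems, so it can be dropped when $T$ is fixed.

\begin{remark}\label{lagrem}
The proof uses the control term of $\delta_k$ only once. It shows that if merely $e_k\to0$, and $u_{k-1}\to u^-$ weakly along the subsequence, then (b) holds with (E2) replaced by
\begin{equation}\label{lag}
-\dot{\tilde p}=\partial_xf(\tilde x,u^-)^\top\tilde p+\tilde p^0\,\nabla_xL_{\tilde\omega}(\tilde x,\tilde u).
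\end{equation}
\end{remark}

The trust-region test of GuSTO inspects only the states, so it is useful to have a result with no hypothesis on the controls. For fixed $T$, the next one applies whenever $\Delta_k\to0$ and the test $e_k^2\le\Delta_k$ is passed for all large $k$.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{main}, suppose that $e_k\to0$ and $T_k-T_{k-1}\to0$. Then a subsequence of $(T_k,x_k,u_k)$ converges as in (a) to a feasible triple that has multipliers for \OCP$_{\tilde\omega}$. These multipliers are the limit of $(p_k,p^0_k)$, or else they have $p^0=0$ and are the limit of $(p_{k+1},p^0_{k+1})$.
\end{corollary}

\begin{proof}
Choose a subsequence along which the tuples of indices $k-1$, $k$ and $k+1$ all converge as in (a). The three limits share $\tilde T$ and $\tilde x$. Call their controls $u^-,u,u^+$. By Remark~\ref{lagrem} each limit is feasible, so
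\[
f(\tilde x,u^-)=f(\tilde x,u)=f(\tilde x,u^+)=\dot{\tilde x}\quad\text{a.e.}
\]
Suppose that the limit multipliers of index $k$ have $p^0=0$. Then the Hamiltonian $p\cdot f$ takes the same value at $u^-$ as at $u$, and \eqref{lag} is the adjoint equation for $u^-$. Hence they are multipliers for $(\tilde T,\tilde x,u^-)$. The same argument applies with $k+1$ in place of $k$.

In the remaining case, $p^0<0$ for both indices. By (E3), both $u(t)$ and $u^+(t)$ then minimize the strictly convex function $v^\top Rv+v\cdot\ell(\tilde x(t))$ on the convex set $\{v\in U:f(\tilde x(t),v)=\dot{\tilde x}(t)\}$. So $u=u^+$ a.e., and for the limit of index $k+1$ equation \eqref{lag} is (E2).
\end{proof}

\section{Counterexample and Discussion}

\subsection{A Cycle of Infeasible Trajectories}

\begin{proposition}\label{counter}
Let $\Delta_k=\Delta\ge0$, $\omega_k=\omega$ and $h_k=h$ be constant, with $h$ any smooth, convex, nondecreasing function. There are a feasible problem with fixed final time and an initial guess such that $(A_1)$--$(A_4)$ hold, each \LOCP$_k$ has a unique solution, and no subsequence of the iterates converges to a feasible pair.
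\end{proposition}

\begin{proof}
Write $x=(y,z)\in\R^2$. Take $T=\pi$, $\bar x_0=(0,0)$, $U=[-1,1]$, $M_f=\{0\}\times[1,5]$ and
\[
\dot y=u,\qquad \dot z=1+y^2,\qquad L_\omega=u^2+G(y),\qquad G(y)=y^2+\tfrac12h(4y^2-\Delta).
\]
Thus $g_1=G$, $\ell=0$ and $g_2=0$. To satisfy $(A_2)$, multiply $f_0,f_1,g_1$ by a cutoff equal to $1$ near $Q=[-1,1]\times[0,\pi]$. The cutoff plays no further role, since we evaluate these maps only on $Q$. The control $u=0$ is feasible.

Fix $0<a\le\frac12$. For $k\ge0$ define
\[
y_k=(-1)^ka\sin t,\qquad u_k=\dot y_k,\qquad z_k(t)=\zeta(t):=\int_0^t(1-3a^2\sin^2s)\dd s .
\]
These curves stay in $Q$, and $1<\zeta(\pi)<5$. Up to an additive constant in the cost, the problem linearized at $(x_{k-1},u_{k-1})$ is to minimize
\[
J_k=\int_0^\pi\Big(u^2+G'(y_{k-1})\,y+h\big((y-y_{k-1})^2+(z-\zeta)^2-\Delta\big)\Big)\dd t
\]
subject to \eqref{constraints}, $\dot y=u$ and $\dot z=1+2y_{k-1}y-y_{k-1}^2$. Since $y_{k-1}=-y_k$, the pair $(x_k,u_k)$ is feasible for it.

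Any other feasible pair $(x,u)$ has $y=y_k+\eta$ and $u=u_k+\dot\eta$, with $\eta\not\equiv0$ and $\eta(0)=\eta(\pi)=0$. As $h$ is nondecreasing and convex,
\[
h\big((2y_k+\eta)^2+(z-\zeta)^2-\Delta\big)\ \ge\ h(4y_k^2-\Delta)+4y_k\eta\,h'(4y_k^2-\Delta).
\]
By the choice of $G$, we have $G'(y_{k-1})+4y_kh'(4y_k^2-\Delta)=-2y_k$. Integrating by parts and using $\ddot y_k=-y_k$, we get
\[
J_k(x,u)-J_k(x_k,u_k)\ \ge\ \int_0^\pi\big(\dot\eta^2+2\dot y_k\dot\eta-2y_k\eta\big)\dd t=\int_0^\pi\dot\eta^2\dd t>0 .
\]
So $(x_k,u_k)$ is the unique solution of \LOCP$_k$, and $(A_3)$, $(A_4)$ hold. The iterates take just two values, which are therefore their only cluster points. Both have $\dot z=1-3y^2$ with $y\not\equiv0$, whereas the dynamics require $\dot z=1+y^2$.
\end{proof}

\subsection{Behavior of the GuSTO Update Rules}

The safeguards in \cite[Algorithm 1]{gusto} do not break this cycle. Take $\Delta=\Delta_0>0$, $\omega=\omega_0$ and $h=0$ on $(-\infty,0]$. Choose $a$ so that $4a^2\le\Delta_0$ and $4\pi a^2<\rho_0$, where $\rho_0$ is the lower accuracy threshold of that algorithm.

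Every step passes the trust-region test, because $e_k^2=4a^2$. The numerator of the algorithm's accuracy ratio is the sum of the linearization errors in the cost and in the dynamics. Each equals $\int_0^\pi(y_k-y_{k-1})^2\dd t=2\pi a^2$. The denominator is at least $\int_0^\pi\|\dot x_k\|\dd t\ge1$. The ratio is therefore below $\rho_0$, and $g_2=0$, so each step is accepted and the radius and weight never change. The algorithm runs forever along the cycle. Hence case 3 of \cite[Corollary III.1]{gusto} also needs an additional hypothesis.

\section{Conclusions}

The convergence theorem for GuSTO is false without some control on consecutive iterates. When $\liminf_k\delta_k=0$, its conclusions follow directly from the optimality conditions of the subproblems. The quantity $\delta_k$ can be monitored during a run, but the present update rules do not force it to vanish. We have not addressed how to design rules that do.

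\section*{Appendix: Proof of Theorem~\ref{main}}
\setcounter{subsection}{0}

\subsection{The Maximum Principle}

We use the following classical result \cite{pont}; see \cite[Chs.~6 and 8]{vinter} for these regularity assumptions.

\begin{pmp}
Assume $(A_1)$. Let $F$, $\Lambda$ and their derivatives in $x$ be measurable in $t$, continuous in $(x,u)$ and locally bounded. If $T$ is free, let $F$ and $\Lambda$ also be continuous in $(t,x,u)$. Then every optimal triple has multipliers satisfying \textup{(E1)--(E4)}.
\end{pmp}

It applies to \LOCP$_k$ for $k\ge2$, with the continuity in $t$ supplied by $(A_4)$. Its only role is to provide the $(p_k,p_k^0)$ in the statement of Theorem~\ref{main}.

\subsection{Passage to the Limit}

Let $H_k$ be the Hamiltonian of \LOCP$_k$, and put $d_k=x_k-x_{k-1}$. The state and adjoint equations on $[0,T_k]$ are
\begin{align}
\dot x_k&=f(x_{k-1},u_k)+\partial_xf(x_{k-1},u_{k-1})\,d_k,\label{xk}\\
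-\dot p_k&=\partial_xf(x_{k-1},u_{k-1})^\top p_k+p_k^0\Big(\nabla_xL_{\omega_k}(x_{k-1},u_k)+2h_k'(\|d_k\|^2-\Delta_k)\,d_k\Big).\label{pk}
\end{align}
If $T$ is fixed, subtracting a constant from $h_k$ changes neither the solutions nor their multipliers. So we may assume $h_k(-\Delta_k)\to0$ in all cases. Below, $k\ge3$ and $C$ is independent of $k$.

\medskip
\noindent\emph{1) Convergence of Trajectories, Controls and Multipliers.}
By $(A_1)$ and $(A_2)$, the maps $f(\xi,v)$, $\partial_xf(\xi,v)$ and $\partial_xf(\xi,v)\xi$ are bounded on $\R^n\times U$. Hence \eqref{xk} gives $\|\dot x_k\|\le C(1+\|x_k\|)$. By Gr\"onwall's inequality, the $x_k$ are uniformly bounded and uniformly Lipschitz on $[0,b]$. Then \eqref{pk} and \eqref{h} give $\|\dot p_k\|\le C(1+\|p_k\|)$. Since $\|p_k(T_k)\|\le1$, the $p_k$ are uniformly bounded and uniformly Lipschitz too.

The Arzel\`a--Ascoli theorem and the weak compactness of the bounded, closed, convex set $L^2([0,b],U)$ now give the subsequence in (a). Along it, $x_k(T_k)\to\tilde x(\tilde T)$ and $p_k(T_k)\to\tilde p(\tilde T)$. So the limit satisfies \eqref{constraints}, and $\tilde T>0$ because $\bar x_0\notin M_f$. It also satisfies (E1), because $\|(\tilde p(\tilde T),\tilde p^0)\|=1$ and $N$ has closed graph. This proves (a).

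\medskip
\noindent\emph{2) Freezing the Coefficients.}
Suppose that $e_k\to0$ along the subsequence, and extract once more so that $u_{k-1}\to u^-$ weakly. Define the continuous functions
\[
\tilde H(t,v)=\tilde p(t)\cdot f(\tilde x(t),v)+\tilde p^0L_{\tilde\omega}(\tilde x(t),v),\qquad \mu(t)=\max_{v\in U}\tilde H(t,v).
\]
Write $o(1)$ for terms that tend to zero uniformly in $t\in[0,T_k]$ and $v\in U$. We have $d_k=o(1)$, $x_{k-1}=\tilde x+o(1)$ and $p_k=\tilde p+o(1)$. By \eqref{h}, also $h_k(\|d_k\|^2-\Delta_k)=o(1)$. The data and their derivatives are uniformly continuous, so
\begin{align}
\dot x_k&=f(\tilde x,u_k)+o(1),\label{a}\\
-\dot p_k&=\partial_xf(\tilde x,u_{k-1})^\top\tilde p+\tilde p^0\,\nabla_xL_{\tilde\omega}(\tilde x,u_k)+o(1),\label{b}\\
H_k(t,x_k(t),p_k(t),p^0_k,v)&=\tilde H(t,v)+o(1).\label{c}
\end{align}

\medskip
\noindent\emph{3) The Limit is an Extremal.}
Let $\tau<\tilde T$ be arbitrary, so that $\tau<T_k$ for large $k$.

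The main terms of \eqref{a} and \eqref{b} are affine in the controls, with bounded coefficients that do not depend on $k$. We may therefore integrate over $[0,\tau]$ and let $k\to\infty$. This gives $\dot{\tilde x}=f(\tilde x,\tilde u)$, which is feasibility, and equation \eqref{lag}. If $\delta_k\to0$, then $\int_0^\tau(\tilde u-u^-)\dd t=0$ for all such $\tau$. Hence $u^-=\tilde u$ a.e.\ on $[0,\tilde T]$, and \eqref{lag} is (E2).

Next, (E3) for \LOCP$_k$ and \eqref{c} give $\tilde H(t,u_k(t))=\mu(t)+o(1)$ a.e. Since $\tilde p^0\le0$, the function $\tilde H(t,\cdot)$ is concave. Thus
\[
\mu(t)+o(1)\ \le\ \tilde H(t,\tilde u(t))+\nabla_v\tilde H(t,\tilde u(t))\cdot\big(u_k(t)-\tilde u(t)\big).
\]
The integral of the last term over $[0,\tau]$ tends to zero by weak convergence, so $\int_0^\tau\mu\dd t\le\int_0^\tau\tilde H(t,\tilde u(t))\dd t$. But $\tilde H(t,\tilde u(t))\le\mu(t)$ a.e., so equality holds a.e. This is (E3).

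Finally, let $T$ be free. Then (E4) for \LOCP$_k$ and \eqref{c} give $\mu(T_k)\to0$. By continuity $\mu(\tilde T)=0$, which is (E4). This proves (b) and Remark~\ref{lagrem}. \qed

\begin{remark*}
If $T$ is free and $h_k(-\Delta_k)\to c\ne0$, the same proof yields an extremal for the running cost $L_{\tilde\omega}+c$, which defines a different free-time problem. This is the reason for the second condition in \eqref{h}.
\end{remark*}

\end{document}
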